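\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{claim}{Claim}
\begin{document}

\begin{center}
{\LARGE\bf Tensor subalgebras and the Nullstellensatz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Let $T$ be the mixed tensor algebra over $\oC^n$. Schrijver proved that the
algebras of invariants of subgroups of $\UU(n)$ are exactly the nondegenerate
contraction-closed graded $*$-subalgebras of $T$. We give a short proof that
needs only linear algebra and Hilbert's Nullstellensatz. It uses no integration,
no approximation and no invariant theory. In particular, the First Fundamental
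Theorem for $\GL(n,\oC)$, on which the original proof depends, becomes a
consequence.\par}

\section{Introduction}

Put $V:=\oC^n$ and $T_{k,l}:=V^{\otimes k}\otimes V^{*\otimes l}$. The
\emph{mixed tensor algebra} is
\begin{equation}
T:=T(V)\otimes T(V^*)=\bigoplus_{k,l\geq 0}T_{k,l}.
\end{equation}
A matrix $U\in\GL(n,\oC)$ gives an automorphism $z\mapsto z^U$ of $T$, acting as
$U$ on $V$ and as $(U\T)^{-1}$ on $V^*$. For $G\subseteq\GL(n,\oC)$ and
$A\subseteq T$, we write $T^G$ for the set of tensors fixed by all of $G$, and
$G^A$ for the set of matrices in $G$ that fix every element of $A$.

Schrijver \cite{S} determined which subsets of $T$ have the form $T^G$ for a
subgroup $G$ of the unitary group $\UU(n)$ (Theorem \ref{main} below). His proof
approximates an invariant tensor by means of the Stone--Weierstrass theorem on
$\UU(n)/G$, averages the approximations with the Haar measure, and identifies the
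averages by Weyl's First Fundamental Theorem (FFT) for $\GL(n,\oC)$ \cite{We}.

We show that all three tools can be dispensed with. Let $P$ be the orthogonal
projection onto the given subalgebra $A$, and let $x\in T_{k,l}$ be a unit tensor
that is fixed by the stabilizer of $A$. The Nullstellensatz will show that
\begin{equation}\label{idea}
\|P(x^{\otimes j})\|^2\qquad(j=0,1,2,\ldots)
\end{equation}
is a polynomial in $j$. This polynomial is bounded, so it is constant. Comparing
$j=1$ with $j=0$ gives $\|Px\|=1$, that is, $x\in A$.

Draisma and Regts \cite{DR} proved a variant of the theorem for orthogonal
groups, using closed orbits, the Reynolds operator and the FFT. Derksen and Makam
\cite{DM} extended it to reductive groups in characteristic $0$, within their
theory of wheeled PROPs; we do not reprove that extension. The theorem is also a
relative of the Tannaka--Krein duality of Woronowicz \cite{Wo}. Malacarne's short
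proof of that duality \cite{Ma} constructs a Hopf $*$-algebra, applies the double
commutant theorem, and quotes the theorem that such an algebra comes from a
compact quantum group (cf.\ also Banica \cite{B}).

Several of our ingredients are borrowed. The use of $a\otimes a^*$ in Claim
\ref{c1}, the remark following it, and the use of matrix coefficients come from
\cite{S}. Claim \ref{c2} is the tensor analogue of an observation of Mendes and
Radeschi \cite[Theorem 23]{MR} on algebras of polynomials. Claim \ref{c3} is the
classical unitary trick. The ideal $J$ and the functional $h$ below are
commutative versions of the defining relations and the Haar state in
\cite{Wo,Ma}. The Nullstellensatz has been combined with a Reynolds operator
before, for instance in \cite{DGLRS}. The step that we have not found elsewhere
is the argument with \eqref{idea}. Normally one would have to prove that $J$ is a
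radical ideal, for instance by Cartier's theorem on group schemes or by the
faithfulness of the Haar state. The boundedness of \eqref{idea} makes this
unnecessary.

\section{Preliminaries}

Let $e_1,\ldots,e_n$ be the standard basis of $V$ and $e_1^*,\ldots,e_n^*$ its
dual. The tensor products of these vectors are the \emph{basis tensors}. We give
$T$ the inner product, linear in the first argument, for which they are
orthonormal. Elements of $T_{1,1}$ are identified with $n\times n$ matrices. Then
$\langle B,C\rangle=\tr(BC^*)$, and $I:=\sum_ie_i\otimes e_i^*$ is the identity
matrix.

Let $z\mapsto z^*$ be the conjugate-linear involution of $T$ that exchanges $e_i$
with $e_i^*$ and reverses products. Checking on $V$ and on $V^*$ shows that
\begin{equation}\label{star}
(z^U)^*=(z^*)^{(U^*)^{-1}}\qquad(z\in T,\ U\in\GL(n,\oC)).
\end{equation}
A \emph{contraction} $T_{k,l}\to T_{k-1,l-1}$ evaluates one of the factors $V^*$
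on one of the factors $V$. For instance, the matrix product $BC$ is a contraction
of $B\otimes C$. A \emph{mutation} $T_{k,l}\to T_{k,l}$ permutes the factors $V$
among themselves and the factors $V^*$ among themselves.

Let $A$ be a subalgebra of $T$, not assumed to contain $1$, and put
$A_{k,l}:=A\cap T_{k,l}$. It is \emph{graded} if it is the sum of the $A_{k,l}$,
a \emph{$*$-subalgebra} if $A^*=A$, and \emph{contraction-closed} if contractions
of its elements lie in $A$. It is \emph{nondegenerate} if $W=V$ is the only
subspace of $V$ with $A\subseteq T(W)\otimes T(W^*)$, where
$W^*:=\{w^*\mid w\in W\}$.

Apart from linear algebra, we use only the Nullstellensatz \cite[Chapter IX,
\S1]{L}: \emph{if a complex polynomial $q$ in finitely many variables vanishes at
all common zeros of an ideal $J$, then $q^m\in J$ for some $m\geq 1$.}

\section{The characterization}

\begin{theorem}[Schrijver]\label{main}
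For $n\geq 1$, a subset $A$ of $T$ equals $T^G$ for some subgroup $G$ of $\UU(n)$
if and only if it is a nondegenerate contraction-closed graded $*$-subalgebra.
\end{theorem}

\noindent{\bf Proof.}
A unitary matrix respects products, the grading, contractions and, by
\eqref{star}, the involution. It also fixes $I$, which lies in $W\otimes W^*$
only for $W=V$. So each $T^G$ has the stated properties.

Conversely, suppose that $A$ has these properties. Let $P:T\to A$ be the
orthogonal projection; it maps each finite-dimensional space $T_{k,l}$ onto
$A_{k,l}$. Put $G:=\UU(n)^A$ and $H:=\GL(n,\oC)^A$. Clearly $A\subseteq T^G$, and
we must prove $T^G\subseteq A$.

\begin{claim}\label{c1}
$I\in A$.
\end{claim}

\begin{proof}
The matrix $N:=I-P(I)$ is orthogonal to $A$. Take $a\in A_{k,l}$, single out one
of its factors $V$, and regard $a$ as a matrix $M$ whose $n$ rows are indexed by
that factor. Then $MM^*\in A$, since it arises from $a\otimes a^*$ by
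contractions. So $NMM^*=MM^*-P(I)MM^*$ lies in $A$, and hence
\begin{equation}
0=\langle N,NMM^*\rangle=\tr\big((NM)(NM)^*\big).
\end{equation}
Thus the columns of $M$ lie in $W:=\ker N$. This holds for every factor $V$ of $a$
and of $a^*$, so $a\in W^{\otimes k}\otimes W^{*\otimes l}$. Nondegeneracy gives
$W=V$, that is, $N=0$.
\end{proof}

As $I$ contracts to $n$, we have $1\in A$. Moreover, one contraction of
$a\otimes I$ moves any chosen factor of $a$ to the last place among the factors
of its kind. These moves generate all mutations, so $A$ is closed under
mutations.

\begin{claim}\label{c2}
$P$ commutes with mutations, and $P(a\otimes y)=a\otimes Py$ for all $a\in A$ and
$y\in T$.
\end{claim}

\begin{proof}
A mutation is a unitary map of $T_{k,l}$ that carries $A_{k,l}$ onto itself, so
it commutes with $P$. Next, let $a\in A_{k,l}$ and $y\in T_{k',l'}$. For
$b\in A_{k+k',l+l'}$ we have
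$\langle a\otimes(y-Py),b\rangle=\langle y-Py,c\rangle$, where $c$ arises from
$a^*\otimes b$ by contracting all factors of $a^*$ with the corresponding factors
of $b$. This is $0$, as $c\in A$. Since $a\otimes Py\in A$, it follows that
$P(a\otimes y)=a\otimes Py$.
\end{proof}

\begin{claim}\label{c3}
$T^G=T^H$.
\end{claim}

\begin{proof}
Let $U\in H$. By \eqref{star}, also $U^*\in H$. Write $U^*U=e^{2B}$ with $B$
Hermitian. Products of eigenvectors of $B$ and their duals form a basis of $T$,
on which $e^{sB}$ ($s\in\oC$) acts by scalars $e^{s\lambda}$, with $\lambda$ real
and independent of $s$. So for a tensor it is equivalent to be fixed by $e^{2B}$,
by $e^{sB}$ for all imaginary $s$, or by $e^{sB}$ for all complex $s$: each says
that only basis elements with $\lambda=0$ occur in it.

As $e^{2B}\in H$, all $e^{sB}$ therefore lie in $H$. Hence the unitary matrices
$Ue^{-B}$ and $e^{sB}$ ($s$ imaginary) lie in $G$. So any tensor in $T^G$ is
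fixed by $Ue^{-B}$ and by $e^B$, and thus by $U$. This gives $T^G\subseteq T^H$,
and $G\subseteq H$ gives the other inclusion.
\end{proof}

Let $R$ be the ring of complex polynomials in the entries of two $n\times n$
matrices $X$ and $Y$. Let $y\mapsto y^{X,Y}$ act as $X$ on each factor $V$ and as
$Y$ on each factor $V^*$. For $y$ and $z$ in the same $T_{k,l}$, define
$f_{y,z}\in R$ by $f_{y,z}(X,Y):=\langle y^{X,Y},z\rangle$. Then
\begin{equation}\label{mult}
f_{y,z}\,f_{y',z'}=f_{y\otimes y',\,z\otimes z'}.
\end{equation}
Let $J$ be the ideal of $R$ generated by all $f_{a,z}-\langle a,z\rangle$ with
$a\in A_{k,l}$, $z\in T_{k,l}$ and $k,l\geq 0$.

\begin{claim}\label{c4}
There is a linear function $h:R\to\oC$ with $h(f_{y,z})=\langle Py,z\rangle$ for
all $k,l$ and all $y,z\in T_{k,l}$. It vanishes on $J$.
\end{claim}

\begin{proof}
If $y$ and $z$ are basis tensors, then $f_{y,z}$ is a monomial
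$X_{i_1,j_1}\cdots X_{i_k,j_k}Y_{r_1,s_1}\cdots Y_{r_l,s_l}$, where $z$ supplies
the row indices and $y$ the column indices. Every monomial arises in this way,
and it determines $y$ and $z$ up to applying one mutation to both. By Claim
\ref{c2}, this leaves $\langle Py,z\rangle$ unchanged. So the formula defines $h$
on monomials, and it extends to all $y,z$ by sesquilinearity.

The ideal $J$ is spanned by the products $(f_{a,z}-\langle a,z\rangle)f_{y,w}$.
By \eqref{mult} and Claim \ref{c2}, $h$ maps such a product to
$\langle a\otimes Py,z\otimes w\rangle-\langle a,z\rangle\langle Py,w\rangle=0$.
\end{proof}

Since $T^G$ is graded, it remains to show that any $x\in T^G\cap T_{k,l}$ with
$\|x\|=1$ lies in $A$. Put $p:=f_{x,x}$. A common zero $(X,Y)$ of $J$ satisfies
$a^{X,Y}=a$ for all $a\in A$. Taking $a=I$ gives $XY\T=I$. So $Y=(X\T)^{-1}$ and
$X\in H$, and Claim \ref{c3} gives $p(X,Y)=\langle x^X,x\rangle=1$. By the
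Nullstellensatz, $(p-1)^m\in J$ for some $m\geq1$. Hence, by \eqref{mult}, Claim
\ref{c4} and the binomial theorem, for each integer $j\geq 0$:
\begin{equation}
\|P(x^{\otimes j})\|^2=h(p^j)=\sum_{i=0}^{m-1}\binom{j}{i}\,h\big((p-1)^i\big).
\end{equation}
The right-hand side is a polynomial in $j$, and the left-hand side lies in
$[0,1]$. So the polynomial is constant, and $\|Px\|^2=\|P(1)\|^2=1=\|x\|^2$.
Therefore $x=Px\in A$.
\hfill\rule{4pt}{8pt}

\section{Corollaries}

The proof shows that $A=T^G=T^H$ for the two stabilizers $G$ and $H$ of $A$. This
gives the following form of \cite[Corollary 1.2]{S}, from which the FFT's in that
paper are derived.

\begin{corollary}\label{gen}
Let $S\subseteq T$ satisfy $S^*=S$, and let $A$ be the smallest
contraction-closed graded subalgebra containing $S\cup\{I\}$. Then
$T^{\GL(n,\oC)^S}=T^{\UU(n)^S}=A$.
\end{corollary}

\begin{proof}
The set $A^*$ is also a contraction-closed graded subalgebra containing
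$S\cup\{I\}$. So is $T^{\{U\}}$, for each $U\in\GL(n,\oC)^S$. By minimality,
$A^*=A$ and $\GL(n,\oC)^S=\GL(n,\oC)^A$, whence also $\UU(n)^S=\UU(n)^A$. As
$I\in A$, the algebra $A$ is nondegenerate, and the proof of Theorem \ref{main}
applies.
\end{proof}

Since we have not assumed the FFT for $\GL(n,\oC)$, we may now deduce it.

\begin{corollary}
$T^{\GL(n,\oC)}$ is spanned by the mutations of the tensors $I^{\otimes k}$
$(k\geq 0)$.
\end{corollary}

\begin{proof}
Their span is a graded subalgebra. It is contraction-closed, because contracting
a mutation of $I^{\otimes k}$ gives $1$ or $n$ times a mutation of
$I^{\otimes(k-1)}$. It is the smallest such algebra containing $I$, by the remark
after Claim \ref{c1}. Now apply Corollary \ref{gen} with $S=\emptyset$.
\end{proof}

\end{document}
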